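# A complexity dichotomy for the character degree sets of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the question of which sets of positive integers occur as the set $\mathrm{cd}(G)$ of irreducible character degrees of a finite group $G$. Isaacs proved in 1986 that every finite set of powers of one prime occurs, provided that it contains $1$. We show that the problem becomes intractable as soon as a second prime is allowed. For any two distinct primes $p$ and $q$, it is $\Sigma_2^{\mathrm P}$-hard to decide whether a set of numbers $p^aq^b$ is a character degree set. Hence, unless $\mathrm{NP}=\mathrm{coNP}$, there is no characterization of character degree sets by conditions verifiable in polynomial time. For sets whose members greater than $1$ all have the same prime divisors, we give an exact criterion and prove that the problem is $\Sigma_2^{\mathrm P}$-complete. Finally, we show that the problem contains matroid representability over $\mathbb F_p$, and that it is decidable for arbitrary sets.

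## 1. Introduction

For a finite group $G$, let $\mathrm{cd}(G)=\{\chi(1):\chi\in\mathrm{Irr}(G)\}$ be the set of degrees of its irreducible complex characters. Given a finite set $S$ of positive integers, is there a finite group $G$ with $\mathrm{cd}(G)=S$? If there is, we call $S$ *realizable*. Describing the realizable sets is a basic open problem in the theory of character degrees; see [8, 11] for surveys of the area.

For a single prime, the answer is known. In 1986, Isaacs [4] showed that every finite set of powers of $p$ that contains $1$ is realizable. When several primes occur, there are obstructions. In 1968, Isaacs and Passman [5] studied, among other cases, groups whose degrees form a chain under divisibility and whose nonlinear degrees all have the same prime divisors. Noritzsch [12] studied groups with three degrees. Much of the later work concerns the graph recording which pairs of primes divide a common degree, from Pálfy's three-prime theorem [13] to recent work on graphs with eight vertices [9]. We are not aware of any earlier result on the computational complexity of realizability.

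In this paper, we prove that Isaacs' theorem marks the exact boundary of tractability in terms of the primes allowed. For every pair of distinct primes $p,q$, realizability of sets of numbers $p^aq^b$ is hard for $\Sigma_2^{\mathrm P}$, the second level of the polynomial hierarchy. In particular, it is both NP-hard and coNP-hard. Unless $\mathrm{NP}=\mathrm{coNP}$, neither realizability nor non-realizability always has a short certificate. In this sense, the characterization problem has a negative answer, already for the numbers $2^a3^b$. The degree graph cannot detect this difficulty, since it is a single edge in all of our instances.

The first part of the proof treats sets whose members greater than $1$ all have the same prime divisors. It extends the setting of [5] mentioned above by dropping the chain condition. Using a theorem of Thompson, we show that if there are at least two such primes, then the set is realizable exactly when it is the set of orders of the subgroups generated by the subsets of some subset of an abelian group.

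The second part embeds linear algebra over $\mathbb F_p$ into this criterion. We choose $S$ so that, for each of its small members $p^aq^b$, the sum $a+b$ is very close to a multiple of one large number. This forces any realization to contain a prescribed list of nearly independent elements. The small amount of remaining slack measures the linear dependence among certain vectors over $\mathbb F_p$, and we use it to encode a quantified Boolean formula.

Finally, we give two results that need no complexity assumption. Whether a fixed pattern of exponents is realizable can depend on $p$ through the solvability modulo $p$ of an arbitrary irreducible polynomial. On the other hand, realizability of an arbitrary set is decidable. We do not determine the exact complexity class of the unrestricted problem.

## 2. Preliminaries

Integers in the input of an algorithm are written in binary. Hardness refers to polynomial-time many-one reductions. If $\pi$ is a set of primes, a *$\pi$-number* is a positive integer all of whose prime divisors lie in $\pi$.

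**Definition 2.1.** A finite set $S$ of positive integers with $1\in S$ is *homogeneous* if all members of $S\setminus\{1\}$ have the same set of prime divisors. This set of primes is the *support* of $S$.

**Definition 2.2.** $\mathrm{CDS}_\pi$:

INPUT: A finite set $S$ of $\pi$-numbers with $1\in S$.

OUTPUT: "Yes" if $S=\mathrm{cd}(G)$ for some finite group $G$, and "No" otherwise.

Recall that $\Sigma_2^{\mathrm P}$ consists of the problems expressible as $\exists u\,\forall v\ R(\text{input},u,v)$, where $u,v$ have polynomial length and $R$ can be checked in polynomial time. If a $\Sigma_2^{\mathrm P}$-hard problem lies in NP or in coNP, then $\mathrm{NP}=\mathrm{coNP}$.

We need three results from character theory.

**Theorem 2.3** (Isaacs [4]). *Let $p$ be a prime. Every finite set of powers of $p$ that contains $1$ equals $\mathrm{cd}(P)$ for some finite $p$-group $P$.*

**Theorem 2.4** (Thompson [16]; see [3, Corollary 12.2]). *If a prime $p$ divides the degree of every nonlinear irreducible character of a finite group $G$, then $G$ has a normal $p$-complement.*

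**Lemma 2.5** ([14, §8.2]). *If a finite abelian group $A$ acts on a finite abelian group $N$, then $\mathrm{cd}(N\rtimes A)$ is the set of lengths of the $A$-orbits on $\mathrm{Irr}(N)$.*

We can now state the main result. Part (I) is Theorem 2.3. Part (II) is proved in Section 3 and Part (III) in Section 4.

**Theorem 2.6 (Dichotomy Theorem).** *Let $\pi$ be a set of primes.*

*(I) If $|\pi|\le1$, then every input of $\mathrm{CDS}_\pi$ is realizable.*

*(II) The problem of deciding whether a homogeneous set is realizable is in $\Sigma_2^{\mathrm P}$.*

*(III) If $|\pi|\ge2$, then $\mathrm{CDS}_\pi$ is $\Sigma_2^{\mathrm P}$-hard. More precisely, for any two distinct primes $p,q$, realizability of homogeneous sets with support $\{p,q\}$ is $\Sigma_2^{\mathrm P}$-complete.*

## 3. Homogeneous character degree sets

In this section, we translate realizability of homogeneous sets into a question about abelian groups.

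**Definition 3.1.** For a subset $X$ of a finite abelian group $B$, let
$$\mathrm{Ord}(X)=\{\,|\langle Y\rangle| : Y\subseteq X\,\}.$$
The empty subset contributes the number $1$.

**Lemma 3.2.** *Every set $\mathrm{Ord}(X)$ is realizable.*

*Proof.* Choose a finite field $F$ such that $|B|$ divides $|F^\times|$, and let $A=\mathrm{Hom}(B,F^\times)$. Let $A$ act on the additive group $V=F^X$ by $(av)_x=a(x)v_x$. If $v$ has support $Y$, its stabilizer consists of the homomorphisms that are trivial on $\langle Y\rangle$. This subgroup has index $|\langle Y\rangle|$. So the set of orbit lengths on $V$ is $\mathrm{Ord}(X)$. Let $N=\mathrm{Irr}(V)$ with the induced action. Then $\mathrm{Irr}(N)\cong V$, and Lemma 2.5 gives $\mathrm{cd}(N\rtimes A)=\mathrm{Ord}(X)$. ∎

The converse holds for homogeneous sets involving at least two primes. The first step of its proof is a standard use of Thompson's theorem.

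**Theorem 3.3.** *Let $S$ be homogeneous with support $\pi$, where $|\pi|\ge2$. Then $S$ is realizable if and only if $S=\mathrm{Ord}(X)$ for some subset $X$ of a finite abelian group. Every finite group $G$ with $\mathrm{cd}(G)=S$ is metabelian.*

*Proof.* One direction is Lemma 3.2. Suppose that $\mathrm{cd}(G)=S$.

By Theorem 2.4, $G$ has a normal $p$-complement for each $p\in\pi$. Let $N$ be their intersection. Then $N$ is a $\pi'$-group and $G/N$ is a nilpotent $\pi$-group.

The degree of any irreducible character of $N$ divides both $|N|$ and a member of $S$, so it is $1$. Thus $N$ is abelian. Each Sylow subgroup of $G/N$ is a quotient of $G$, so its degrees are prime powers belonging to $S$. Since $|\pi|\ge2$, the only such number is $1$. Thus $G/N$ is abelian. By the Schur–Zassenhaus theorem, $G=N\rtimes A$ with $A$ abelian and $\gcd(|A|,|N|)=1$.

Write $V=\mathrm{Irr}(N)$ additively, and decompose it as a direct sum of nonzero indecomposable $A$-invariant subgroups $V_i$. Let $A_i$ be the kernel of the action on $V_i$. For $a\in A$, coprimality gives
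$$V_i=C_{V_i}(a)\oplus[V_i,a].$$
Both summands are $A$-invariant because $A$ is abelian, so one of them is zero. Hence every nonzero element of $V_i$ has stabilizer exactly $A_i$. In particular, $A/A_i$ acts faithfully and irreducibly on a minimal nonzero invariant subgroup of $V_i$. By Schur's lemma, $A/A_i$ is cyclic. Choose $x_i\in\mathrm{Irr}(A)$ with kernel $A_i$.

If $v\in V$ has nonzero components exactly for $i\in J$, then its orbit has length
$$\Big|A:\bigcap_{i\in J}A_i\Big|=|\langle x_i:i\in J\rangle|.$$
Every index set $J$ arises in this way. By Lemma 2.5, $S=\mathrm{Ord}(X)$ for the subset $X=\{x_i\}$ of the abelian group $\mathrm{Irr}(A)$. ∎

For example, $\{1,12,18\}$ is not realizable. The set $X$ would have to contain elements of orders $12$ and $18$, and these generate a subgroup of order divisible by $36$.

*Proof of Part (II) of Theorem 2.6.* Homogeneity can be tested without factoring, by checking that $d$ divides $e^{\lceil\log_2d\rceil}$ for all $d,e\in S\setminus\{1\}$. One can also test in polynomial time whether the support has at most one element, by extracting integer roots and testing primality [1]. In that case the answer is "Yes" by Theorem 2.3.

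Otherwise we use Theorem 3.3. Suppose that $S=\mathrm{Ord}(X)$. For every $d\in S$, there is a set $Y_d\subseteq X$ with $|\langle Y_d\rangle|=d$ and $|Y_d|\le\log_2d$. Replacing $X$ by $\bigcup_dY_d$ does not change $\mathrm{Ord}(X)$. We may then replace $B$ by $\langle X\rangle$, whose order belongs to $S$.

Thus the group $B$, written as a product of cyclic groups, the set $X$ and the sets $Y_d$ have descriptions of polynomial length. We guess them, and verify that $|\langle Y_d\rangle|=d$ for all $d\in S$ and that $|\langle Y\rangle|\in S$ for all $Y\subseteq X$. The order of each such subgroup can be computed in polynomial time from a Smith normal form [6]. ∎

## 4. The hardness part of the dichotomy theorem

Fix distinct primes $p$ and $q$. We first describe an encoding of ranks of vectors by pairs of exponents and prove that it is rigid. We then apply it to a hard problem about vector configurations.

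If a subset $Y$ of an abelian group generates a subgroup of order $p^aq^b$, we call $(a,b)$ the *type* of $Y$. The type of an element is the type of the corresponding singleton. For a finite set $E$ of pairs of positive integers, put
$$S_{p,q}(E)=\{1\}\cup\{p^aq^b:(a,b)\in E\}.$$
If $E\ne\emptyset$, this set is homogeneous with support $\{p,q\}$.

**Definition 4.1.** Let $\Omega=\{1,\dots,n\}$, and let $w_1,\dots,w_n$ be distinct positive integers, called *weights*. Put
$$w(Y)=\sum_{i\in Y}w_i,\qquad \mu=1+\max_iw_i,\qquad K=2n\mu .$$
A *profile* is a triple of integers $(t,w,r)$ with $1\le r\le t$ and $0<w<t\mu$. Its *level* is $t$, and its *code* is
$$\varphi(t,w,r)=\big(\,n(t\mu+w)-(t-r),\ \ n(t\mu-w)\,\big).$$
We write $(\alpha_i,\beta_i)=\varphi(1,w_i,1)=(n(\mu+w_i),\,n(\mu-w_i))$. The sums $\alpha(Y)$ and $\beta(Y)$ are defined in the same way as $w(Y)$.

A profile is meant to record the size, weight and rank of a set of vectors.

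**Observation 4.2.** *A sum of profiles is a profile, and $\varphi$ is additive. If $\varphi(t,w,r)=(a,b)$, then $a,b\ge1$ and $a+b=Kt-(t-r)$. In particular,*
$$Kt-n<a+b\le Kt\quad\text{if }t\le n,\qquad\qquad a+b>Kn\quad\text{if }t>n.$$

*Proof.* Only the last inequality needs a comment. If $t>n$, then $a+b\ge(K-1)(n+1)+1=Kn+K-n>Kn$. ∎

For vectors $s_1,\dots,s_n$ and $Y\subseteq\Omega$, let $\mathrm{rk}\,Y$ be the dimension of the span of the $s_i$ with $i\in Y$. We call $Y$ *independent* if $\mathrm{rk}\,Y=|Y|$.

**Lemma 4.3 (Rigidity).** *Let $\mathcal P$ be a set of profiles of level at most $n$, whose members of level $1$ are exactly the triples $(1,w_i,1)$. Let $U$ be a finite set of pairs of positive integers $(a,b)$ with $a+b>Kn$. Suppose that $S_{p,q}(\varphi(\mathcal P)\cup U)$ is realizable.*

*Then there are vectors $s_1,\dots,s_n$ in a vector space over $\mathbb F_p$ with the following property. For every nonempty $Y\subseteq\Omega$, there is an $r$ such that*

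1. *$(|Y|,w(Y),r)\in\mathcal P$;*
2. *$r\le\mathrm{rk}\,Y$;*
3. *$Y$ is independent if and only if $r=|Y|$.*

*Proof.* Let $E=\varphi(\mathcal P)\cup U$. By Theorem 3.3, $S_{p,q}(E)=\mathrm{Ord}(X)$ for a subset $X$ of a finite abelian group $B$. We may assume that $0\notin X$. Then the types of the nonempty subsets of $X$ are exactly the members of $E$.

**The distinguished elements.** By Observation 4.2, every member of $E$ has coordinate sum at least $K$, while $\alpha_i+\beta_i=K$. Take a subset of $X$ of type $(\alpha_i,\beta_i)$, and let $x_i$ be any of its elements. The type of $x_i$ belongs to $E$ and is coordinatewise at most $(\alpha_i,\beta_i)$, so it equals $(\alpha_i,\beta_i)$. Let $u_i$ be the $p$-part of $x_i$. It has order $p^{\alpha_i}$.

For nonempty $Y\subseteq\Omega$, let $(a(Y),b(Y))$ be the type of $\{x_i:i\in Y\}$. We have
$$a(Y)\le\alpha(Y),\qquad b(Y)\le\beta(Y).\tag{1}$$
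Thus $a(Y)+b(Y)\le K|Y|\le Kn$, so this type is not in $U$. Hence it equals $\varphi(t,w,r)$ for some $(t,w,r)\in\mathcal P$. Since $Kt-n<K|Y|$ and $K>n$, we have $t\le|Y|$.

**The level equals $|Y|$.** We use induction on $|Y|$, the case $|Y|=1$ being clear. Let $j\in Y$ have the largest weight, and let $Y'=Y\setminus\{j\}$. The weights are distinct integers, so the group $\langle u_i:i\in Y'\rangle$ has exponent at most $p^{\alpha_j-n}$. Therefore $u_j$ has order at least $p^n$ modulo this group, and
$$a(Y)\ge a(Y')+n.$$
Also $b(Y)\ge b(Y')$. By induction and Observation 4.2,
$$Kt\ \ge\ a(Y)+b(Y)\ \ge\ a(Y')+b(Y')+n\ >\ K(|Y|-1).$$
Hence $t=|Y|$.

**The weight equals $w(Y)$.** We now have
$$\big(\alpha(Y)-a(Y)\big)+\big(\beta(Y)-b(Y)\big)=t-r<n.$$
Both terms on the left are nonnegative by (1). The second is a multiple of $n$, so it is zero. This gives $w=w(Y)$, which proves assertion 1. It also gives $a(Y)=\alpha(Y)-(t-r)$.

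**The vectors.** Let $s_i=p^{\alpha_i-1}u_i$. These elements lie in the $\mathbb F_p$-vector space $\{x\in B:px=0\}$. The kernel $R_Y$ of the homomorphism
$$\bigoplus_{i\in Y}\mathbb Z/p^{\alpha_i}\longrightarrow B,\qquad(c_i)\longmapsto\sum_i c_iu_i,$$
has order $p^{\alpha(Y)-a(Y)}=p^{t-r}$. The elements of $R_Y$ killed by $p$ are the tuples $(c_ip^{\alpha_i-1})$ with $c_i\in\mathbb F_p$ and $\sum c_is_i=0$. They form a vector space of dimension $t-\mathrm{rk}\,Y$.

It follows that $t-\mathrm{rk}\,Y\le t-r$, which is assertion 2. Since $R_Y$ is a $p$-group, this vector space is zero exactly when $R_Y$ is zero. This is assertion 3. ∎

In the other direction, every configuration of nonzero vectors can be encoded.

**Lemma 4.4.** *Let $s_1,\dots,s_n$ be nonzero vectors over $\mathbb F_p$. There is a finite abelian group $B_0=\langle x_1,\dots,x_n\rangle$ such that, for every nonempty $Y\subseteq\Omega$, the set $\{x_i:i\in Y\}$ has type $\varphi(|Y|,w(Y),\mathrm{rk}\,Y)$.*

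*Proof.* Let $C=\bigoplus_i\mathbb Z/p^{\alpha_i}$, and let
$$R=\Big\{(c_ip^{\alpha_i-1})\in C:\ c_i\in\mathbb F_p,\ \sum_ic_is_i=0\Big\}.$$
Put $B_0=C/R\times\bigoplus_i\mathbb Z/q^{\beta_i}$. Let $x_i$ be the pair formed by the images of the $i$th standard generators.

A subgroup of $B_0$ is the product of its $p$-part and its $q$-part. For the subgroup generated by $\{x_i:i\in Y\}$, the $q$-part has order $q^{\beta(Y)}$. Exactly $p^{|Y|-\mathrm{rk}\,Y}$ elements of $R$ are supported on $Y$, so the $p$-part has order $p^{\alpha(Y)-(|Y|-\mathrm{rk}\,Y)}$. ∎

We now introduce the problem that will be embedded.

**Definition 4.5.** Let $k\ge4$. A pair of positive integers $(t,r)$ is *$k$-sparse* if
$$r\ge k,\qquad\text{or}\qquad t\le\binom{r+1}2\ \text{ and }\ t<\binom k2 .$$
A *plan* consists of a set $\Omega=\{1,\dots,n\}$ with $n\ge3$, a subset $\Omega_0\subseteq\Omega$, two disjoint families $\mathcal D,\mathcal I$ of three-element subsets of $\Omega$, and an integer $k\ge4$. A *solution* of the plan is a list of vectors $s_1,\dots,s_n$ over $\mathbb F_p$ such that:

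(a) every two-element subset of $\Omega$ is independent;

(b) the members of $\mathcal D$ are dependent and the members of $\mathcal I$ are independent;

(c) $(|Y|,\mathrm{rk}\,Y)$ is $k$-sparse for every nonempty $Y\subseteq\Omega_0$.

**Observation 4.6.** *The pairs $(1,1),(2,2),(3,2),(3,3)$ are $k$-sparse. Increasing $r$ preserves $k$-sparsity. A sum of $k$-sparse pairs is $k$-sparse.*

*Proof.* The first two assertions are immediate. For the third, let $(t_1,r_1)$ and $(t_2,r_2)$ be $k$-sparse. We may assume that $r_1+r_2\le k-1$. Then
$$t_1+t_2\le\binom{r_1+1}2+\binom{r_2+1}2<\binom{r_1+r_2+1}2\le\binom k2.\qquad∎$$

**Lemma 4.7.** *For every fixed odd prime $p$, it is $\Sigma_2^{\mathrm P}$-hard to decide whether a plan has a solution.*

The proof is a reduction from quantified satisfiability and is given in Appendix A.

**Theorem 4.8** (Part (III) of the Dichotomy Theorem). *For any two distinct primes $p,q$, realizability of homogeneous sets with support $\{p,q\}$ is $\Sigma_2^{\mathrm P}$-complete.*

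*Proof.* Membership in $\Sigma_2^{\mathrm P}$ is Part (II). For hardness, we may assume that $p$ is odd, by exchanging the primes if necessary. Given a plan, we construct a set $S$ that is realizable if and only if the plan has a solution. We abbreviate "$k$-sparse" to "sparse".

**The weights.** Let $L=n^4+1$, and put
$$w_i=i+Li^2+L^2i^3+L^3\delta_i,$$
where $\delta_i=0$ for $i\in\Omega_0$ and $\delta_i=1$ otherwise. For $Y\subseteq\Omega$, the three lowest digits of $w(Y)$ in base $L$ are the first three power sums of $Y$. Hence the weights are distinct. By Newton's identities, different three-element sets have different weights. Moreover,
$$w(Y)<L^3\iff Y\subseteq\Omega_0.\tag{2}$$

**The set $S$.** Let $\mathcal P$ consist of the following profiles:

- $(1,w_i,1)$ for all $i$, and $(2,w_i+w_j,2)$ for all $i\ne j$;
- $(3,w(T),3)$ for every three-element set $T\notin\mathcal D$, and $(3,w(T),2)$ for every three-element set $T\notin\mathcal I$;
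- every profile $(t,w,r)$ with $4\le t\le n$ such that $w\ge L^3$ or $(t,r)$ is sparse.

By Observation 4.6,
$$(t,w,r)\in\mathcal P\ \text{ and }\ w<L^3\quad\Longrightarrow\quad(t,r)\text{ is sparse}.\tag{3}$$
Let $Z$ be $Kn$ plus the sum of both coordinates of all the codes $\varphi(\tau)$ with $\tau\in\mathcal P$. Define
$$U=\{(a,b):1\le a,b\le Z,\ a+b>Kn\},\qquad S=S_{p,q}(\varphi(\mathcal P)\cup U).$$
The numbers $\mu$, $|\mathcal P|$ and $Z$ are bounded by polynomials in $n$. The set $S$ has at most $Z^2+1$ members, each with $O(Z)$ binary digits. So $S$ can be computed in polynomial time.

**From a group to a solution.** Suppose that $S$ is realizable, and take the vectors given by Lemma 4.3.

Every profile of level $2$ in $\mathcal P$ has $r=2$, so (a) holds. A three-element set $T$ is determined by its weight. Thus the integer $r$ in Lemma 4.3 is $2$ if $T\in\mathcal D$, and is $3$ if $T\in\mathcal I$. This gives (b).

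Finally, let $\emptyset\ne Y\subseteq\Omega_0$. By (2) and (3), the pair $(|Y|,r)$ is sparse. Since $r\le\mathrm{rk}\,Y$, so is $(|Y|,\mathrm{rk}\,Y)$. This gives (c).

**From a solution to a group.** Suppose that the plan has a solution. Let $B_0$ and $x_1,\dots,x_n$ be given by Lemma 4.4. The types of the subsets of $\{x_1,\dots,x_n\}$ depend on the solution, so we add further elements to obtain exactly the set $S$.

Let $\mathcal P'$ be the set of members of $\mathcal P$ of level at least $3$. For each $\tau\in\mathcal P'$, take a cyclic group $\langle y_\tau\rangle$ whose generator has type $\varphi(\tau)$. Put
$$B=B_0\times\prod_{\tau\in\mathcal P'}\langle y_\tau\rangle\times C_*,$$
where the cyclic group $C_*$ is chosen so that $|B|=p^Zq^Z$. The group $B_0$ has order dividing $p^{\alpha(\Omega)}q^{\beta(\Omega)}$. So the definition of $Z$ guarantees that $C_*$ exists and that $p^{Kn}q^{Kn}$ divides its order.

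Let $X_*$ be the set of all elements of $B$ whose type lies in $U$, and let
$$X=\{x_1,\dots,x_n\}\cup\{y_\tau:\tau\in\mathcal P'\}\cup X_*.$$
By Lemma 3.2, it suffices to show that the types of the nonempty subsets of $X$ are exactly the members of $\varphi(\mathcal P)\cup U$.

*Every required type occurs.* The codes of level $1$ and $2$ are the types of the sets $\{x_i\}$ and $\{x_i,x_j\}$, by (a). The remaining codes are the types of the elements $y_\tau$.

Let $(a,b)\in U$. Choose a subgroup of $C_*$ of order $p^{\min(a,Kn)}q^{\min(b,Kn)}$, and enlarge it to a subgroup $B'\le B$ of order $p^aq^b$. Since
$$\min(a,Kn)+\min(b,Kn)>Kn,$$
all elements of maximal order in $B'$ belong to $X_*$. A finite abelian group is generated by its elements of maximal order. Hence $B'\cap X_*$ has type $(a,b)$.

*No other type occurs.* A subset of $X$ that meets $X_*$ has its type in $U$, because $U$ is upward closed in $\{1,\dots,Z\}^2$. Any other nonempty subset has the form
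$$\{x_i:i\in Y\}\cup\{y_\tau:\tau\in Q\},\qquad Y\subseteq\Omega,\quad Q\subseteq\mathcal P'.$$
The group $B_0$ and the groups $\langle y_\tau\rangle$ are different direct factors. So this subset has type $\varphi(t,w,r)$, where
$$(t,w,r)=(|Y|,w(Y),\mathrm{rk}\,Y)+\sum_{\tau\in Q}\tau.\tag{4}$$
The first summand is omitted if $Y=\emptyset$. There are three cases.

- Suppose that $t>n$. Then the type lies in $U$, by Observation 4.2.
- Suppose that $t\le3$. Then either the subset is a single $y_\tau$, or $Q=\emptyset$. In the latter case, $(t,w,r)\in\mathcal P$ by (a) and (b).
- Suppose that $4\le t\le n$. If $w\ge L^3$, then $(t,w,r)\in\mathcal P$. Otherwise, every summand of (4) has weight less than $L^3$. By (2), (c) and (3), the first and third coordinates of each summand form a sparse pair. Observation 4.6 shows that $(t,r)$ is sparse, so again $(t,w,r)\in\mathcal P$.

Thus $\mathrm{Ord}(X)=S$, and $S$ is realizable. The theorem now follows from Lemma 4.7. ∎

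By Theorem 3.3, every group realizing one of these instances is metabelian. The hardness statement therefore remains true if one asks for a solvable group or for a metabelian group.

## 5. Dependence on the primes and decidability

In Isaacs' theorem, the choice of the prime plays no role. We now show how strongly realizability can depend on the primes when there are two of them.

**Theorem 5.1.** *For every loopless matroid $\mathcal M$ on a nonempty finite set, there is a finite set $E$ of pairs of positive integers with the following property. For all distinct primes $p,q$, the set $S_{p,q}(E)$ is realizable if and only if $\mathcal M$ is representable over $\mathbb F_p$.*

*Proof.* Let the ground set be $\Omega=\{1,\dots,n\}$, and let $r_{\mathcal M}$ be the rank function. Take $w_i=2^i$, and put
$$\mathcal P=\{(|Y|,w(Y),r_{\mathcal M}(Y)):\emptyset\ne Y\subseteq\Omega\},\qquad E=\varphi(\mathcal P).$$
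The set $E$ does not depend on $p$ or $q$. If $\mathcal M$ is representable over $\mathbb F_p$, then $S_{p,q}(E)$ is realizable by Lemmas 4.4 and 3.2.

Conversely, suppose that $S_{p,q}(E)$ is realizable, and apply Lemma 4.3 with $U=\emptyset$. Since $w(Y)$ determines $Y$, the integer $r$ in that lemma is $r_{\mathcal M}(Y)$. By assertion 3, the vectors $s_i$ have the same independent sets as $\mathcal M$. ∎

For instance, the Fano matroid gives a pattern of exponents that is realizable exactly when $p=2$.

**Corollary 5.2.** *For every nonconstant irreducible polynomial $f\in\mathbb Z[x]$, there is a finite set $E$ with the following property. For all sufficiently large primes $p$ and all primes $q\ne p$, the set $S_{p,q}(E)$ is realizable if and only if $f$ has a root modulo $p$.*

*Proof.* Von Staudt's construction gives a simple matroid that is representable over a field $F$ of characteristic zero if and only if $f$ has a root in $F$; see Mac Lane [10]. Both conditions are first-order sentences about $F$. By compactness, they are equivalent in all fields of sufficiently large characteristic. Now apply Theorem 5.1. ∎

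Taking $f=x^3-2$, we see from the Chebotarev density theorem that the primes $p$ for which a given pattern is realizable need not be described by congruence conditions.

Despite this dependence, the general problem can be solved by an algorithm.

**Theorem 5.3.** *There is an algorithm that decides whether a given finite set of positive integers is realizable.*

The proof is given in Appendix B. It yields no useful bound on the running time. It remains open whether the unrestricted problem lies in $\Sigma_2^{\mathrm P}$.

## Appendix A. Omitted proof from Section 4

*Proof of Lemma 4.7.* The following problem is $\Sigma_2^{\mathrm P}$-complete [15, 17]. Given a formula $\Phi(\xi,\eta)$ in 3-conjunctive normal form, decide whether some assignment of the variables $\xi=(\xi_1,\dots,\xi_l)$ makes $\Phi(\xi,\cdot)$ unsatisfiable. We may assume that $l\ge1$ and that $\Phi$ has $m\ge1$ clauses.

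We combine Karp's reduction from satisfiability to the clique problem [7] with the representation of labelled edges by vectors $e_u-ge_v$ that underlies Dowling geometries [18].

**The graph.** Let $k=l+m+2$. Define a $k$-partite graph $\Gamma$ with the following parts:

- two singletons $\{o\}$ and $\{o'\}$, whose vertices carry no literal;
- for each $i\le l$, a part $V_i$ of $p-1$ vertices, one carrying the literal $\xi_i$ and the others carrying $\neg\xi_i$;
- for each clause, a part with one vertex for each of its literals, carrying that literal.

Since $p$ is odd, both literals occur in each $V_i$. Vertices in different parts are adjacent unless they carry opposite literals.

A $k$-clique contains one vertex from each part. A choice of vertices $v_i\in V_i$ defines an assignment of $\xi$, namely the one making their literals true. These vertices extend to a $k$-clique if and only if $\Phi(\xi,\cdot)$ is satisfiable for that assignment.

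**The plan.** Let $V_*=V_1\cup\dots\cup V_l$. Obtain $\Gamma^+$ from $\Gamma$ by adding all edges inside each $V_i$. Let $\Omega$ consist of the vertices and the edges of $\Gamma^+$, and let $\Omega_0$ be the edge set of $\Gamma$. We identify a triangle with its set of three edges.

The family $\mathcal D$ consists of:

- the triples $\{u,v,uv\}$, where $uv$ is an edge of $\Gamma^+$;
- all triangles of $\Gamma^+$ through $o$, except the triangles $oo'v$ with $v\in V_*$.

The family $\mathcal I$ consists of:

- all triples of vertices;
- all triangles $o'vv'$ with $v\ne v'$ in the same part $V_i$.

This plan can be constructed in polynomial time.

**From a solution to an assignment.** Take a solution, and write $e_v$ for the vector of the vertex $v$. Any three of these vectors are independent. By (a) and (b), the vector $s_{uv}$ of an edge is a combination of $e_u$ and $e_v$ with both coefficients nonzero.

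The vertex $o$ is adjacent to all other vertices. After rescaling the vectors $e_v$ with $v\ne o$, we may assume that $s_{ov}$ is proportional to $e_o-e_v$ for every $v\ne o$. If the triangle $ouv$ is dependent, it follows that $s_{uv}$ is proportional to $e_u-e_v$.

So every edge vector has this form, except possibly for the edges $o'v$ with $v\in V_*$. For those edges, $s_{o'v}$ is proportional to $e_{o'}-g_ve_v$ for some $g_v\in\mathbb F_p^\times$.

For distinct $v,v'\in V_i$, the triangle $o'vv'$ is independent, so $g_v\ne g_{v'}$. As $|V_i|=p-1$, exactly one vertex $v_i\in V_i$ has $g_{v_i}=1$. Consider the assignment of $\xi$ defined by $v_1,\dots,v_l$.

If $\Phi(\xi,\cdot)$ were satisfiable, these vertices would lie in a $k$-clique of $\Gamma$. Each edge $uv$ of this clique would have a vector proportional to $e_u-e_v$. Its $\binom k2$ edges would then have rank at most $k-1$, contrary to (c). Hence $\Phi(\xi,\cdot)$ is unsatisfiable.

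**From an assignment to a solution.** Suppose that an assignment of $\xi$ makes $\Phi(\xi,\cdot)$ unsatisfiable. For each $i$, choose $v_i\in V_i$ carrying a true literal. Choose also a bijection $v\mapsto g_v$ from $V_i$ to $\mathbb F_p^\times$ with $g_{v_i}=1$.

Assign to the vertices the standard basis vectors $e_v$ of $\mathbb F_p^{V(\Gamma)}$. Put $s_{o'v}=e_{o'}-g_ve_v$ for $v\in V_*$. Put $s_{uv}=e_u-e_v$ for every other edge, in either orientation. These vectors have distinct nonempty supports, so (a) holds. Condition (b) follows directly from the definitions.

To check (c), let $Y$ be a nonempty set of edges of $\Gamma$. Size and rank are additive over the connected components of $Y$. By Observation 4.6, we may therefore assume that $Y$ is connected.

Let $Y$ have $h$ vertices and rank $r$. The vectors of a spanning tree are independent, so $r\ge h-1$. Hence
$$|Y|\le\binom h2\le\binom{r+1}2.$$
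If $(|Y|,r)$ is not $k$-sparse, then $r\le k-1$ and $|Y|\ge\binom k2$. This forces $Y$ to be the edge set of a $k$-clique, with $r=k-1$.

The clique contains $o$ and $o'$. The vectors of its $k-1$ edges at $o$ are independent, so they span all its edge vectors. Each of them has coordinate sum zero. If $v$ is the vertex of the clique in $V_i$, then $e_{o'}-g_ve_v$ must also have coordinate sum zero. Thus $g_v=1$ and $v=v_i$.

The clique therefore contains $v_1,\dots,v_l$, so $\Phi(\xi,\cdot)$ is satisfiable. This contradiction proves (c). ∎

## Appendix B. Omitted proof from Section 5

We use two published results.

- If all irreducible degrees of a finite group are at most $b$, then the group has an abelian subgroup of index at most $(b!)^2$ [3, Theorem 12.23].
- There is an algorithm that decides whether a first-order sentence in the language of rings holds in $\mathbb Z/N$ for all $N>1$. This is a theorem of Derakhshan and Macintyre [2].

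*Proof of Theorem 5.3.* Assume that $1\in S$. Let $b=\max S$ and $m=((b!)^2)!$.

**A finite list of extensions.** Suppose that $\mathrm{cd}(G)=S$. Taking the core of an abelian subgroup, we obtain an abelian normal subgroup $A$ of index at most $m$.

For each $d\in S$, choose an irreducible character of degree $d$. Its restriction to $A$ has at most $m$ distinct linear constituents. Factor out the intersection of the kernels of all these constituents. This is a normal subgroup of $G$ contained in the kernel of every chosen character, so the degree set is unchanged. Now $A$ embeds in a product of at most $m|S|$ cyclic groups. Hence $G$ can be generated by $m|S|+m$ elements.

Let $F$ be the free group of this rank. We can list the finitely many normal subgroups $R$ of $F$ of index at most $m$. For each $R$, the group $\Gamma=F/[R,R]$ is an extension of $\Lambda=R/[R,R]\cong\mathbb Z^\rho$ by $H=F/R$. The Reidemeister–Schreier method computes a basis of $\Lambda$, the matrices of the action of $H$, and a cocycle $c:H\times H\to\Lambda$ defining the extension.

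The set $S$ is realizable if and only if, for one of these groups $\Gamma$, there is a $\Gamma$-invariant subgroup $\Lambda'\le\Lambda$ of finite index with $\mathrm{cd}(\Gamma/\Lambda')=S$. By duality, such subgroups correspond to the finite $H$-invariant subgroups
$$W\le\mathrm{Hom}(\Lambda,\mathbb Q/\mathbb Z)=(\mathbb Q/\mathbb Z)^\rho.$$
Each such $W$ can be generated by $\rho$ elements. It remains to decide the existence of a suitable $W$ for a fixed $\Gamma$.

**The degrees above a character of $\Lambda$.** Let $h=|H|$, and let $\lambda\in W$ have stabilizer $T\le H$. Then $\lambda\circ c$ restricts to a cocycle on $T$ with values in $\mathbb Q/\mathbb Z$. By Clifford theory [3, Chapters 6 and 11], the degrees of the irreducible characters of $\Gamma/\Lambda'$ above $\lambda$ are $|H:T|$ times the degrees of the irreducible projective representations of $T$ with this cocycle. The class of the cocycle is killed by $h$, so it has a representative with values in $\frac1h\mathbb Z/\mathbb Z$.

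For each subgroup $T\le H$ and each cocycle $\gamma:T\times T\to\mathbb Z/h$, let $D(T,\gamma)$ be the set of degrees obtained in this way from the cocycle $\gamma/h$. There are finitely many pairs $(T,\gamma)$. Each set $D(T,\gamma)$ can be computed from the character table of the central extension of $T$ by $\mathbb Z/h$ defined by $\gamma$. By Galois conjugation, it is unchanged if $1/h$ is replaced by any other element of order $h$ in $\mathbb Q/\mathbb Z$.

**A first-order sentence.** Identify the additive group of $\mathbb Z/N$ with $\frac1N\mathbb Z/\mathbb Z$. Let $\zeta\in\mathbb Z/N$ have additive order $h$. Say that $\lambda\in(\mathbb Z/N)^\rho$ *has label* $(T,\gamma)$ if its stabilizer is $T$ and there is a function $f:T\to\mathbb Z/N$ such that
$$\lambda(c(g,g'))=\gamma(g,g')\zeta+f(g)+f(g')-f(gg')\qquad\text{for all }g,g'\in T.$$
This is a first-order condition on $\lambda$ and $\zeta$. It implies that the set of degrees above $\lambda$ is $D(T,\gamma)$.

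Consider the sentence asserting that there are an element $\zeta$ of additive order $h$ and $\rho$ vectors in $(\mathbb Z/N)^\rho$ whose span $W$ has the following properties:

1. $W$ is $H$-invariant;
2. every $\lambda\in W$ has a label $(T,\gamma)$ with $D(T,\gamma)\subseteq S$;
3. for each $d\in S$, some $\lambda\in W$ has a label $(T,\gamma)$ with $d\in D(T,\gamma)$.

If this sentence holds in some $\mathbb Z/N$, then $W$ gives a quotient of $\Gamma$ with degree set $S$.

Conversely, suppose that a suitable $W\le(\mathbb Q/\mathbb Z)^\rho$ exists. For each $\lambda\in W$, choose a cocycle $\gamma$ and a function $f:T\to\mathbb Q/\mathbb Z$ satisfying the displayed equation with $\zeta=1/h$. The sentence then holds for any $N>1$ divisible by $h$, by the exponent of $W$, and by the orders of all values of these finitely many functions.

Applying the theorem of Derakhshan and Macintyre to the negation of the sentence completes the algorithm. ∎
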